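\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[Non-Archimedean compact operators]{Non-Archimedean compact operators and invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that there is a compact operator on the Banach space $c_0$ over $\mathbb C_p$ that has no nontrivial closed invariant subspace. More generally, the complete non-Archimedean fields over which the Aronszajn--Smith theorem holds are determined. They are the fields for which every finitely solvable countable system of polynomial equations over the valuation ring is solvable. Over these fields every nonzero compact operator on an infinite dimensional Banach space has a nontrivial hyperinvariant subspace. Finally, it is shown that a separable field has this property if and only if it is locally compact, and that $\mathbb C((t))$ has it while $\mathbb R((t))$ does not.
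\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $K$ be a field that is complete under a nontrivial non-Archimedean absolute value, and let $\OO=\{c\in K:|c|\le1\}$ be its valuation ring. Norms and seminorms on vector spaces over $K$ are assumed to satisfy the strong triangle inequality. A bounded operator $T$ on a Banach space $E$ over $K$ is {\em compact} if it is a norm limit of finite rank operators, and {\em quasinilpotent} if $\|T^n\|^{1/n}\to0$. A closed subspace is {\em hyperinvariant} if it is invariant under all bounded operators that commute with $T$, and {\em nontrivial} if it differs from $\{0\}$ and $E$.

Aronszajn and Smith \cite{AS} proved that a compact operator on an infinite dimensional complex Banach space has a nontrivial closed invariant subspace. Lomonosov \cite{L} showed that the subspace can be taken hyperinvariant when the operator is nonzero. Over $K$, a Fredholm theory of compact operators is due to Serre \cite{Se}. \'Sliwa \cite{S08} solved a problem of van Rooij and Schikhof by constructing a bounded operator on $c_0$ without nontrivial closed invariant subspaces. The compact case was studied by Babahmed and El Asri \cite{BE}, and then by El Asri, Kubzdela and Babahmed \cite{EKB}. We quote their results in the form given in \cite[Sections 4 and 5]{S26}.

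\begin{theorem}\label{known}
Let $T$ be a nonzero compact operator on an infinite dimensional Banach space over $K$. If $T$ is not quasinilpotent, or if $K$ is locally compact, then $T$ has a nontrivial hyperinvariant subspace.
\end{theorem}

\noindent
When $K$ is not locally compact, the image of a ball under a nonzero compact operator is never relatively compact, so the classical proofs do not apply. \'Sliwa \cite{S26} recently reduced several versions of the question on locally convex spaces to the following one, which he left open.

\begin{problem}\label{prob}
{\em Suppose that $K$ is not locally compact. Does every nonzero compact operator on $c_0$ have a nontrivial closed invariant subspace? Does it have a nontrivial hyperinvariant subspace?}
\end{problem}

We solve both parts of Problem \ref{prob} for every field. Say that $\OO$ is {\em countably equationally compact} if a countable system of polynomial equations, in countably many unknowns and with coefficients in $K$, has a solution in $\OO$ whenever each of its finite subsystems does. This is the countable version of a notion of Mycielski \cite{My}.

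\begin{theorem}\label{main}
The following conditions on $K$ are equivalent:
\begin{enumerate}
\item every compact operator on $c_0$ has a nontrivial closed invariant subspace,
\item every nonzero compact operator on an infinite dimensional Banach space over $K$ has a nontrivial hyperinvariant subspace,
\item $\OO$ is countably equationally compact.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $K$ is not spherically complete, or that it has countable residue field and is not locally compact. Then there is a compact operator on $c_0$ without nontrivial closed invariant subspaces. This applies to $\mathbb C_p$, and to every separable field that is not locally compact.
\end{corollary}

The positive half of Theorem \ref{main} uses Hilden's ping pong argument \cite{Mi}, arranged around a uniform bound on a ball as in the paper of Lacruz and Rodr\'{\i}guez-Piazza \cite[Section 5]{LR}. The negative half takes up most of the paper. We build a limit of nilpotent matrices by making small perturbations of many copies of the previous matrix, and we test it on pairs formed by a vector and a functional. This general frame is shared with the recent counterexample on Hilbert space \cite{C}, explained by Tao \cite{T}, although no result from those papers is needed.

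A Banach space $E$ is of {\em countable type} if it has a countable subset with dense span. We shall use these properties of such a space; see \cite[Theorems 3.15 and 3.16]{vR}.
\begin{itemize}
\item[(A)] Closed subspaces of $E$ are complemented and of countable type. If $E$ is infinite dimensional then it is isomorphic to $c_0$.
\item[(B)] If $p$ is a continuous seminorm on $E$, $p(x)>0$ and $\gamma>1$, then there is $f\in E^*$ with $f(x)=1$ and $|f(y)|\le\gamma p(y)/p(x)$ for all $y$.
\end{itemize}
Throughout, $\varpi$ is a fixed scalar with $0<|\varpi|<1$.

Here is the plan of the paper. In section \ref{positive}, hyperinvariant subspaces are obtained from equational compactness. In section \ref{cube}, a sequence of maps of a real cube is derived from a partition of the square into half-open rectangles. In section \ref{ext}, two ways of extending a nilpotent matrix are described. In section \ref{constr}, these tools are combined to associate a compact operator with an unsolvable system of equations. In section \ref{final}, Theorem \ref{main} and Corollary \ref{cor} are proved and fields of Laurent series are discussed.

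\section{Equational compactness and hyperinvariant subspaces}\label{positive}

\begin{theorem}\label{pos}
If $\OO$ is countably equationally compact then every nonzero compact operator on an infinite dimensional Banach space over $K$ has a nontrivial hyperinvariant subspace.
\end{theorem}

\noindent
The next lemma takes the place of the extraction of a convergent subsequence.

\begin{lemma}\label{limit}
Assume that $\OO$ is countably equationally compact. Let $\mathcal X$ be a set of compact operators on $c_0$ and let $(\tau_l)$ be a null sequence of nonzero scalars. Let $y_n\in c_0$ and $f_n\in c_0^*=\ell^\infty$ satisfy $|y_n(l)|\le|\tau_l|$ and $\|f_n\|\le1$. Suppose that some coordinate of $y_n$ and some coordinate of $f_n$ are nonzero and independent of $n$, and that $f_n(Xy_n)\to0$ for all $X\in\mathcal X$. Then there are nonzero $y\in c_0$ and $f\in c_0^*$ with $f(Xy)=0$ for all $X\in\mathcal X$.
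\end{lemma}

\begin{proof}
Write $y(l)=\tau_lv_l$, so that $f(Xy)=\sum_{j,l}X_{jl}\tau_lf(j)v_l$. We take $f(j)$ and $v_l$ as unknowns in $\OO$. As $X$ is compact, $\sup_l|X_{jl}|\to0$, so the array $(X_{jl}\tau_l)$ lies in $c_0(\mathbb N^2)$. By (A), countably many of these arrays have the same closed span as all of them. Thus we may assume that $\mathcal X$ is countable.

For each $X$ and each $m\ge1$, take a finite partial sum $Q$ of the above series whose omitted coefficients have absolute value at most $|\varpi|^m$, and form the equation $Q=\varpi^mw$ with a new unknown $w$. Add two equations that prescribe the two constant coordinates. Any finite subsystem is solved by $(f_n,y_n)$ for large $n$, with suitable values of the unknowns $w$. A solution of the whole system gives $f$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Suppose that $T$ has no nontrivial hyperinvariant subspace and let $\mathcal A$ be its commutant. Then $T$ is injective with dense range, so the space is of countable type and we may take it to be $c_0$. By Theorem \ref{known}, $T$ is quasinilpotent. Choose $\rho>0$ with $\rho\|T\|<\|Te_1\|$ and put $B=\{x:\|x-e_1\|\le\rho\}$. The vectors of $B$ have norm one, and there is an index $k$ with $|(Tx)(k)|=\|Te_1\|$ for all $x\in B$.

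Fix $n\ge1$. If for every $x\in B$ there were $A\in\mathcal A$ with $\|A\|\le n$ and $ATx\in B$, iteration would give vectors $A_m\cdots A_1T^me_1\in B$, and hence $\|T^m\|\ge n^{-m}$ for all $m$. So there is $x_n\in B$ for which no such $A$ exists. The seminorm
\[
p_n(y)=\inf_{A\in\mathcal A}\max\{\|y-ATx_n\|/\rho,\ \|A\|/n\}
\]
satisfies $p_n(e_1)\ge1$. By (B) there is $f_n$ with $f_n(e_1)=1$ and $|f_n|\le2p_n$. Thus $\|f_n\|\le2/\rho$ and $|f_n(ATx_n)|\le2\|A\|/n$ for $A\in\mathcal A$.

Multiply all the $f_n$ by one small nonzero scalar, and let $y_n$ be $Tx_n$ times a unit of $\OO$ chosen to make $y_n(k)$ constant. As $T$ is compact, Lemma \ref{limit} applies to $\mathcal X=\mathcal AT$. We get nonzero $f$ and $y$ such that $f$ vanishes on $\mathcal ATy$. Since $Ty\ne0$, the closure of $\mathcal ATy$ is a nontrivial hyperinvariant subspace, contrary to our assumption.
\end{proof}

\section{A sequence of maps of a cube}\label{cube}
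\noindent
In this section the scalars are real. We use the maximum norm on $\mathbb R^n$, and $|t|$ denotes the vector with coordinates $|t_i|$.

\begin{proposition}\label{maps}
There are reciprocals of positive integers $w_\nu$ and maps $G_\nu\colon[0,1]^4\to[-1,1]^4$, for $\nu\ge1$, such that
\begin{enumerate}
\item $G_\nu$ is Lipschitz with constant $1/w_{\nu+1}$,
\item $G_{\nu,i}(t)\le0$ whenever $t_i\le w_{\nu+1}$,
\item if $t^\nu\in[0,1]^4$ and $\bigl\|t^\nu-|G_\nu(t^{\nu+1})|\bigr\|\le3w_\nu$ for all $\nu\ge1$, then there is an $i$ such that $G_{\nu,i}(t^{\nu+1})>0$ for all large $\nu$.
\end{enumerate}
\end{proposition}

\noindent
We first prove an exact version of this statement.

\begin{lemma}\label{exact}
There are continuous maps $F_\nu\colon[0,1]^4\to[-1,1]^4$, with $F_{\nu,i}(t)\le0$ when $t_i=0$, that have the following property. If $t^\nu=|F_\nu(t^{\nu+1})|$ for all $\nu\ge1$, then there is an $i$ such that $F_{\nu,i}(t^{\nu+1})=1$ for all large $\nu$.
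\end{lemma}

\begin{proof}
Let $(a_n)_{n\in\mathbb Z}$ increase strictly from $0$ to $1$. The square $X=[0,1]^2$ is the disjoint union of the pieces
\[
[0,1)\times\{0\},\quad\{1\}\times[0,1),\quad(0,1]\times\{1\},\quad\{0\}\times(0,1],\quad(a_n,a_{n+1}]\times(0,1),
\]
which we list in a sequence. Given an interval $I$, possibly a point, let $I(\eps)$ be the open interval obtained by moving the endpoints that belong to $I$ outward by $\eps$ and the other endpoints inward by $2\eps$. Let $I[\eps]$ be the closed interval obtained by moving the former outward by $\eps/2$ and the latter inward by $2\eps$. For a piece $P=I\times J$ put $P(\eps)=I(\eps)\times J(\eps)$ and $P[\eps]=I[\eps]\times J[\eps]$.

If $I$ and $I'$ are disjoint then $I(\eps)$ and $I'(\eps)$ have disjoint closures for small $\eps$. So we can choose $\eps_\nu$ strictly decreasing to $0$ such that, for the first $\nu$ pieces, the rectangles $P(\eps_\nu)$ have disjoint closures and $5\eps_\nu$ is less than the length of every nondegenerate side of $P$. With unions taken over these pieces, define
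\begin{gather*}
U_\nu=X\cap\bigcup P(\eps_\nu),\qquad N_\nu=X\cap\bigcup P[\eps_\nu],\qquad
L_\nu=X\cap\bigcup\bigl(P(\eps_\nu)\cap P[\eps_{\nu+1}]\bigr),\\
\theta_\nu(x)=\min\Bigl\{1,\ \eps_\nu^{-1}\operatorname{dist}\Bigl(x,\mathbb R^2\setminus\bigcup P(\eps_\nu)\Bigr)\Bigr\}\qquad(x\in X).
\end{gather*}
The function $\theta_\nu$ is piecewise linear and is positive exactly on $U_\nu$. Its zeros in a rectangle $X\cap P[\eps_\nu]$ form an arc, made of one side or of three sides. The sets $L_\nu$ and $L_\nu'=(U_\nu\cap N_{\nu+1})\setminus L_\nu$ are closed in $U_\nu$, and $L_\nu\subseteq U_{\nu+1}\cap\operatorname{int}_XN_\nu$. Every $x\in X$ satisfies $x\in L_\nu$ and $\theta_\nu(x)=1$ for all large $\nu$.

Let $S$ be the boundary of $[-1,1]^2$, let $v_0=(0,-1)$, and consider the compact polyhedron
\[
Z_\nu=\{(x,\theta_\nu(x)v_0):x\in X\}\cup\{(x,\theta_\nu(x)v):x\in N_\nu,\ v\in S\}.
\]
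The first set is a graph over $X$, so it is contractible. The part of $Z_\nu$ over a rectangle $X\cap P[\eps_\nu]$ is contractible, as one sees by deforming the rectangle onto the arc of zeros while keeping $v$ fixed. It meets the graph in a copy of the rectangle. Hence $Z_\nu$ is contractible. For nonempty $J\subseteq\{1,2\}$, let $Z_\nu^J$ consist of the points $(x,r)\in Z_\nu$ with $r_j\le0$ for $j\in J$. Here $v$ ranges over an arc containing $v_0$, so $Z_\nu^J$ deforms onto the graph. Being compact contractible polyhedra, $Z_\nu$ and the sets $Z_\nu^J$ are absolute retracts.

The set $|Z_{\nu+1}|\subseteq[0,1]^4$ consists of the points $(x,\tau)$ with $\tau=\theta_{\nu+1}(x)v$, where $v\in S\cap[0,1]^2$, and $v=(0,1)$ if $x\notin N_{\nu+1}$. By Urysohn's lemma there is a continuous map $\omega$ from $U_\nu$ to the arc $\{v\in S:v_1\le0\}$ that equals $(0,1)$ on $L_\nu$, and equals $v_0$ on $L'_\nu$ and outside $U_{\nu+1}\cap\operatorname{int}_XN_\nu$. Define $\Psi\colon|Z_{\nu+1}|\to Z_\nu$ by
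\[
\Psi(x,\theta_{\nu+1}(x)v)=
\begin{cases}
(x,\theta_\nu(x)v),&x\in L_\nu,\\
(x,\theta_\nu(x)\omega(x)),&x\in U_\nu\setminus L_\nu,\\
(x,0),&x\notin U_\nu.
\end{cases}
\]
This map is continuous, because the points of $U_\nu\setminus L_\nu$ close to a given point of $L_\nu$ lie outside $N_{\nu+1}$, and over them $v=(0,1)$. Moreover, $\tau_j=0$ implies $\Psi(x,\tau)\in Z_\nu^{\{j\}}$. This is immediate except when $j=2$ and $x\in U_\nu\setminus L_\nu$. In that case $x\notin U_{\nu+1}$ or $x\in L_\nu'$, so $\omega(x)=v_0$.

Extend $\Psi$ over the face $\tau=0$ with values in $Z_\nu^{\{1,2\}}$, then over each face $\tau_j=0$ with values in $Z_\nu^{\{j\}}$, and then over $[0,1]^4$ with values in $Z_\nu$. If $\Psi(t)=(x,r)$, put $F_\nu(t)=(-x,r)$. The sign condition holds.

Suppose that $t^\nu=|F_\nu(t^{\nu+1})|$ for all $\nu$. Then $t^\nu\in|Z_\nu|$ for all $\nu$, so the displayed formula applies and $t^\nu=(x,\tau^\nu)$ with $x$ independent of $\nu$. For large $\nu$ it gives $F_\nu(t^{\nu+1})=(-x,\tau^{\nu+1})$ and $\tau^\nu=\tau^{\nu+1}\in S\cap[0,1]^2$. One coordinate of this constant vector is $1$.
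\end{proof}

\begin{proof}[Proof of Proposition \ref{maps}]
Choose $0<\gamma_\nu<1$ such that $\|t-t'\|\le\gamma_{\nu+1}$ implies $\|F_\nu(t)-F_\nu(t')\|\le\gamma_\nu/2$. Approximating the functions $\max\{F_{\nu,i}-\gamma_\nu/8,-1\}$, we find a Lipschitz map $G_\nu$ into $[-1,1]^4$, within $\gamma_\nu/4$ of $F_\nu$, with $G_{\nu,i}<0$ on the face $t_i=0$. Take the numbers $w_\nu\le\gamma_\nu/12$ so small that (1) and (2) hold.

If $(t^\nu)$ is as in (3), then $|F_\nu|$ maps the closed ball of the cube with centre $t^{\nu+1}$ and radius $\gamma_{\nu+1}$ into the one with centre $t^\nu$ and radius $\gamma_\nu$. The inverse limit of these compact sets is nonempty. Lemma \ref{exact}, applied to one of its points, gives an $i$ with $G_{\nu,i}(t^{\nu+1})\ge1-\gamma_\nu>0$ for all large $\nu$.
\end{proof}

\section{Extensions of nilpotent operators}\label{ext}
\noindent
By a {\em module} we mean a finite dimensional space $M$ over $K$ with a nilpotent operator $T$, a norm $\|\cdot\|$ for which $\|T\|\le1$, and an auxiliary norm $|\cdot|$. Functionals carry the two dual norms. A {\em pair} in $M$ is an element $(x,f)\in M\times M^*$ with $\|x\|,\|f\|\le1$. For a subspace $V$ we write
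\[
x\in_\eps V\ \text{ if }|x-v|\le\eps\text{ for some }v\in V,\qquad
f\perp_\eps V\ \text{ if }|f(v)|\le\eps|v|\text{ for all }v\in V.
\]
An {\em extension of size} $\eta\le1$ is a module $(M',T')$ that contains $(M,\|\cdot\|)$ isometrically, with a projection $P$ onto $M$ such that
\[
\|x\|=\max\{\|Px\|,\|x-Px\|\}\qquad\text{and}\qquad\|T'-TP\|\le\eta.
\]
The auxiliary norms need not agree on $M$. The {\em restriction} to $M$ of a pair $(x,f)$ in $M'$ is $(Px,f|_M)$. We shall use the fact that a nilpotent operator has norm at most $\eta$ for the norm $\max_{k\ge0}\eta^{-k}|T^kx|$ and for its positive multiples.

Order the box $\Sigma=[0,2]^4\times[-2,0]^4$ coordinatewise, and write $[m_q,m_q+2]$ for its $q$-th side. The first kind of extension places every nearly annihilating pair close to a prescribed family of invariant subspaces.

\begin{lemma}\label{mix}
Let $M$ be a module and let $g,h$ be increasing maps from $\Sigma$ to its invariant subspaces, with $h(S)\subseteq g(S)$, $g(\min\Sigma)=\{0\}$ and $g(\max\Sigma)=M$. Let $1/\delta$ be a positive integer and let $0<\eps,\eta\le1$. There are an extension $M'$ of size $\eta$ and a number $\eta'>0$ with the following properties.
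\begin{enumerate}
\item $M'=C\oplus D_1\oplus\dots\oplus D_8$ with invariant summands, where $C$ is a copy of $(M,T,|\cdot|)$. Each $D_q$ is a single Jordan block, and is a direct sum of {\em layers} $D_q(u)$ with {\em heights} $u\in\delta\mathbb Z\cap(m_q,m_q+2]$. The operator does not raise heights, and $|\cdot|$ is the maximum of its values on $C$ and on the layers.
\item Call a vector or a functional {\em large} on a layer if its component there has auxiliary norm greater than $\eps$. Let $(x',f')$ be a pair in $M'$ with $|f'(T'^kx')|\le\eta'$ for all $k\ge1$. If $x'$ is large on $D_q(u)$ and $f'$ is large on $D_q(u')$, then $u-u'<2\delta$.
\item Call $S\in\Sigma$ a {\em position} of a pair $(x',f')$ if, for each $q$, $x'$ is large on no $D_q(u)$ with $u>S_q+2\delta$, and $f'$ is large on no $D_q(u)$ with $u\le S_q-2\delta$. In that case there are $S^-\le S\le S^+$ in $\Sigma$, within $3\delta$ of $S$ in every coordinate, such that
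\[
x_C\in_\eps g(S^+),\quad x-x_C\in_\eps h(S^+),\quad f-f_C\perp_\eps g(S^-),\quad f\perp_\eps h(S^-).
\]
Here $(x,f)$ is the restriction of the pair to $M$, and $x_C,f_C$ are its components in $C$, regarded as elements of $M$ and $M^*$.
\end{enumerate}
\end{lemma}

\noindent
The summand $C$ should not be confused with the subspace $M\subseteq M'$.

\begin{proof}
Fix $N\ge1$ with $T^N=0$, and let $R$ range over the grid $\Sigma\cap\delta\mathbb Z^8$. Define successively, for $q=1,\dots,8$,
\[
k_q=N+\sum_{q'<q}\dim D_{q'},\qquad D_q(u)=K^{k_q}\oplus\bigoplus_{R_q=u}(M\oplus M).
\]
Let $T^\circ$ act as $T$ on $C$ and on all these copies of $M$, and as zero on the spaces $K^{k_q}$. The auxiliary norm is the maximum over all the summands.

Given $v_R\in g(R)$ and $v'_R\in h(R)$ for every $R$, form a vector $y\in M'$ as follows. Its component in $C$ is $\sum v_R$. For each $R$ and each $q$ with $R_q>m_q$, its component in the summand of $D_q(R_q)$ indexed by $R$ is $(v_R,v_R')$. The other components are zero. These vectors form a subspace $U$ that is invariant under $T^\circ$. Since $g(\min\Sigma)=\{0\}$, the vector $y$ determines all $v_R$ and $v_R'$. The map $\pi y=\sum(v_R+v'_R)$ takes $U$ onto $M$ and intertwines $T^\circ$ with $T$.

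Put $W=\ker\pi$, identify $M$ through $\pi$ with a complement of $W$ in $U$, and let $Z$ be a complement of $U$ in $M'$. On $M'=W\oplus M\oplus Z$ the operator $T^\circ$ is block upper triangular with middle block $T$. Choose norms on $W$ and $Z$ for which the other two diagonal blocks have norm at most $\eta$, and set
\[
\|w+v+z\|=\max\{\tau\|w\|_W,\ \|v\|,\ \tau^{-1}\|z\|_Z\}.
\]
Let $P$ be the projection onto the middle summand. For small $\tau>0$ we have $\|T^\circ-TP\|\le\eta$ and
\begin{equation}\label{scale}
\|y-\pi y\|\le\eps|y|\quad(y\in U),\qquad|z|\le\eps\|z\|\quad(z\in Z).
\end{equation}

We now check (3). Let $S_q^+=\min\{S_q+2\delta,m_q+2\}$, and let $S^-$ be the largest grid point with $S^-_q\le\max\{S_q-2\delta,m_q\}$ for all $q$. Write $x'=y+z$ with $y\in U$ and $z\in Z$. Then $x=\pi y$ and $|z|\le\eps$. If $R\not\le S^+$, then $(v_R,v_R')$ is a component of $y$ in a layer on which $x'$ is not large, so $|v_R|,|v'_R|\le\eps$. Since $x_C=\sum v_R+z_C$ and $x-x_C=\sum v'_R-z_C$, the first two assertions follow.

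Next, given $v\in g(S^-)$, let $y\in U$ have $v_{S^-}=v$ as its only nonzero datum. By \eqref{scale}, $|f'(y)-f(v)|\le\eps|v|$. The functional $f'$ is not large on any layer met by $y$, so $|f'(y)-f_C(v)|\le\eps|v|$. This gives the third assertion. Using $v'_{S^-}$ instead gives the fourth.

It remains to perturb $T^\circ$. Choose Jordan bases in the layers of $D_q$ and list them by increasing height as $e_1,e_2,\dots$, so that $T^\circ e_j$ is $e_{j-1}$ or $0$. Define $T'$ by replacing each value $T^\circ e_j=0$, $j>1$, by $\omega_qe_{j-1}$, where $0<|\omega_q|\le1$. For small $\omega_q$ this is an extension of size $\eta$ that satisfies (1).

The coordinates $x_j,f_j$ of all pairs in these bases are bounded by a constant $\kappa$ that does not depend on the $\omega_q$. The contribution of $D_q$ to $f'(T'^kx')$ is a form
\[
Q_k=\sum_j\gamma_{jk}x_jf_{j-k},
\]
where each $\gamma_{jk}$ is a power of $\omega_q$, with positive exponent if $k\ge N$. For $k\ge k_q$ the summands $C,D_1,\dots,D_{q-1}$ contribute nothing. So a pair as in (2) satisfies
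\begin{equation}\label{forms}
|Q_k|\le\max\{\eta',\kappa^2|\omega_{q+1}|,\dots,\kappa^2|\omega_8|\}\qquad(k\ge k_q).
\end{equation}
At a common zero of the forms $Q_k$, $k\ge k_q$, over an algebraic closure of $K$, we have $x_jf_l=0$ whenever $j-l\ge k_q$. Otherwise, taking $j$ maximal with $x_j\ne0$ and $l$ minimal with $f_l\neq0$, the form $Q_{j-l}$ would have exactly one nonzero term. By the Nullstellensatz, a power of each such product $x_jf_l$ lies in the ideal generated by these forms.

Therefore, once $\omega_q$ is fixed, these products are as small as we wish if the right side of \eqref{forms} is small enough. Two layers whose heights differ by at least $2\delta$ are separated by at least $k_q$ basis vectors. Thus (2) holds if $\omega_1,\dots,\omega_8,\eta'$ are chosen sufficiently small, in this order.
\end{proof}

The second kind of extension brings in a system of equations. Fix polynomials $p_1,p_2,\ldots\in K[c_1,c_2,\dots]$ and points $z_n\in\OO^{\mathbb N}$ such that $p_j(z_n)=0$ for $j\le n$. The letters $\alpha,\beta,\gamma$ will denote monomials in the $c_j$. A {\em relation} is a finitely supported matrix $\rho=(\rho_{\alpha\beta})$ such that
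\[
\sum_{\alpha,\beta}\rho_{\alpha\beta}\,\alpha(z_n)\beta(z_n)=0\qquad\text{for all large }n.
\]
Let $\mathcal R$ be the countable set of relations given by the coefficients of the tensors
\begin{equation}\label{rel}
\alpha\beta\otimes\gamma-\alpha\otimes\beta\gamma\qquad\text{and}\qquad p_j\otimes\gamma.
\end{equation}

Let $A$ and $B$ be single nilpotent Jordan blocks with auxiliary norms. Fix $\lambda\in A^*$ cyclic for the adjoint, and a cyclic vector $\zeta\in B$. A {\em cell} on $(A,B)$ is a direct sum of copies $A_\alpha$ and $B_\alpha$, where $\alpha$ runs through a finite set $\Delta\ni1$ of monomials, and of finitely many {\em links}. A link is given by a set $\Delta'\subseteq\Delta$, a relation $\rho$ supported in $\Delta'\times\Delta'$, a length $L\ge1$ and a scalar $\omega$ with $0<|\omega|\le1$. It has a basis $e_{\alpha,l}$, with $\alpha\in\Delta'$ and $1\le l\le L$.

The operator of the cell is the direct sum of the Jordan blocks on the copies of $A$ and $B$, plus, for each link, the map
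\[
y\mapsto\lambda(y)e_{\alpha,1}\quad(y\in A_\alpha),\qquad e_{\alpha,l}\mapsto e_{\alpha,l+1}\quad(l<L),\qquad e_{\alpha,L}\mapsto\omega\sum_\beta\rho_{\alpha\beta}\zeta_\beta.
\]
Here $\alpha\in\Delta'$, and $\zeta_\beta$ is the copy of $\zeta$ in $B_\beta$. This operator is nilpotent. The auxiliary norm is the maximum over the copies of $A$ and $B$ and the coordinates in the links.

Let $V_n$ be the subspace of the cell spanned by
\begin{itemize}
\item the vectors $(\alpha(z_n)y)_\alpha\in\bigoplus A_\alpha$, for $y\in A$,
\item the vectors $\sum_{\alpha\in\Delta'}\alpha(z_n)e_{\alpha,l}$ in each link,
\item the vectors $(y_\beta)\in\bigoplus B_\beta$ with $\sum\beta(z_n)y_\beta=0$.
\end{itemize}
By the definition of a relation, $V_n$ is invariant for all large $n$. The simplest cell is $A\oplus B$, with $\Delta=\{1\}$ and no links; there $V_n=A$.

On a direct sum of cells we use the maximum of the auxiliary norms and the direct sum of the spaces $V_n$. A pair is {\em $\eps$-regular} on a sum of cells if its components $x,f$ in that sum satisfy $x\in_\eps V_n$ and $f\perp_\eps V_n$ for some $n$.

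\begin{lemma}\label{enlarge}
Let the module $M$ be a direct sum of cells, let $\Gamma$ be one of them, and let $\rho\in\mathcal R$, $\nu\ge1$ and $0<\eps,\eta\le1$. By adding to $\Gamma$ some monomials and a link with relation $\rho$, one obtains an extension $\widehat M$ of size $\eta$, whose projection deletes the new summands, such that
\begin{enumerate}
\item if $L$ is the length of the new link, the $L$-th power of the operator without that link is zero,
\item for some $d\ge\nu$ the monomials $c_1^d,\dots,c_\nu^d$ are present, and for these monomials $\alpha$ the component in $A_\alpha$ of any $x$ with $\|x\|\le1$ satisfies $|x_\alpha|\le(1+1/\nu)^d$,
\item if a pair in $\widehat M$ is $\eps$-regular on a sum of some of the cells, then so is its restriction to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose norms on $A$ and $B$ for which both Jordan blocks have norm at most $\eta$, scaled so that $\|y\|_A\le\eps|y|$ on $A$ and $|y|\le\eps\|y\|_B$ on $B$. Take $d\ge\nu$, larger than the degree of every monomial of $\Gamma$, such that $|y|\le(1+1/\nu)^d\|y\|_A$. Add the monomials $c_1^d,\dots,c_\nu^d$ and those needed for $\rho$, and give the new copies these norms.

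Choose $L$ as in (1), add the link with $\|e_{\alpha,l}\|=\tau^l$, and norm $\widehat M$ by the maximum over $M$, the new copies and the new coordinates. Taking first $\tau$ and then $\omega$ small, we get an extension of size $\eta$ that satisfies (1) and (2).

For (3), write $\widehat V_n$ for the subspace in $\widehat M$, and suppose that $|x-v|\le\eps$ with $v\in\widehat V_n$. The components of $x$ in the new copies $B_\beta$ have auxiliary norm at most $\eps$, hence so do those of $v$. Adding $\sum_{\beta\text{ new}}\beta(z_n)v_\beta$ to the $B_1$ component of $Pv$ in $\Gamma$ gives a vector of $V_n$ within $\eps$ of $Px$.

Finally, let $v\in V_n$ have component $y$ in the summand $A_1$ of $\Gamma$. Putting $\alpha(z_n)y$ in each new $A_\alpha$ gives $\hat v\in\widehat V_n$ with $|\hat v|=|v|$ and $\|\hat v-v\|\le\eps|v|$. So $f\perp_\eps\widehat V_n$ implies $|f(v)|\le\eps|v|$.
\end{proof}

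\section{A compact operator associated with a system of equations}\label{constr}
\noindent
In this section $\OO$ is not countably equationally compact. Thus we may assume that the polynomials $p_j$ of the previous section have no common zero in $\OO^{\mathbb N}$. Let $M_0=K^2$, with both norms equal to the maximum norm, and let $T_0e_2=e_1$ and $T_0e_1=0$.

\begin{theorem}\label{core}
There are a Banach space $E\supseteq M_0$ of countable type, a projection $P_0$ of norm one onto $M_0$, and a compact quasinilpotent operator $T$ on $E$ with $\|T-T_0P_0\|\le1/4$ that have the following property. If $x\in E$ and $f\in E^*$ satisfy $\|P_0x\|>\|x\|/4$ and $\|f|_{M_0}\|>\|f\|/4$, then $f(T^kx)\ne0$ for some $k\ge1$.
\end{theorem}

\noindent
We first construct $T$, and then prove three lemmas about a pair that violates the conclusion. The cells will be arranged in four {\em registers}, one for each coordinate of the maps $G_\nu$. Roughly speaking, a positive coordinate hands the pair on to the next stage almost unchanged, and a nonpositive one ties it to a known subspace $V_n$. The first alternative cannot persist, since the links would then produce a solution of the system. Proposition \ref{maps} will show that it must persist in some register.

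Take $w_\nu$ and $G_\nu$ from Proposition \ref{maps}, and put
\[
G_0=0,\qquad\delta_0=1/2,\qquad\delta_{\nu+1}=w_{\nu+1}\delta_\nu/48.
\]
For $S=(a,b)\in\Sigma$, with $a\in[0,2]^4$ and $b\in[-2,0]^4$, and for $\nu\ge1$, let
\begin{gather*}
\sigma(S)=\sum_{i=1}^4(a_i+b_i),\qquad t_i(S)=\min\{a_i,-b_i,1\},\\
s^\nu(S)=\sigma(S)/w_\nu,\qquad r^\nu(S)=G_{\nu-1}(t(S)).
\end{gather*}
Order $\mathbb R^2$ by $(s,r)\preceq(s',r')$ if $|r'-r|\le s'-s$. By Proposition \ref{maps}(1), the maps $S\mapsto(s^\nu(S),r_i^\nu(S))$ are increasing. By Proposition \ref{maps}(2),
\begin{equation}\label{sign}
r_i^\nu(S)>0\quad\Longrightarrow\quad\min\{a_i,-b_i\}>w_\nu>10\delta_\nu.
\end{equation}

We build successive extensions
\[
M_0=\widehat M_0\subseteq M_1=\widehat M_1\subseteq M_2\subseteq\widehat M_2\subseteq M_3\subseteq\cdots,
\]
each of which is a direct sum of cells. We regard $M_0$ as a cell with $B=\{0\}$ in the first register. At each stage $\nu\ge1$ one cell is born in each register. Fix a schedule that assigns to every $\nu\ge2$ a relation in $\mathcal R$ and a cell born at one of the stages $1,\dots,\nu-1$, in such a way that every combination occurs infinitely often. For $\nu\ge2$, the module $\widehat M_\nu$ is obtained from $M_\nu$ by Lemma \ref{enlarge}, with this cell and this relation and with a tolerance $\eps_\nu$ specified below.

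To pass from $\widehat M_\nu$ to $M_{\nu+1}$ we assign heights to the summands of $\widehat M_\nu$. The cells born at stage $\nu\ge1$ will be made of layers, which keep their heights. In all other cells, including $M_0$ when $\nu=0$, the copies of $B$ get height $0$, while the copies of $A$ and the links get height $\delta_\nu$. Let $H_i(u)$ be the sum of the summands of register $i$ of height at most $u$. It is invariant, it is zero for $u\le-2$, and it is the whole register for $u\ge2$.

Choose $n$ so large that the subspace $V=V_n$ of register $i$ is invariant, and define
\begin{align*}
&g_i(s,r)=H_i(s+r),\qquad h_i(s,r)=H_i(s-r)&&\text{if }r\ge0,\\
&g_i(s,r)=h_i(s,r)=\bigl(V\cap H_i(s+|r|)\bigr)+H_i(s-|r|)&&\text{if }r\le0.
\end{align*}
The definitions agree at $r=0$. These maps are increasing for $\preceq$ in each half plane, and hence in the whole plane, since the segment joining two comparable points is a chain. So we may apply Lemma \ref{mix} to $\widehat M_\nu$, with $\delta_{\nu+1}$, $\eps_{\nu+1}$ and
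\[
g(S)=\bigoplus_ig_i\bigl(s^{\nu+1}(S),r_i^{\nu+1}(S)\bigr),\qquad h(S)=\bigoplus_ih_i\bigl(s^{\nu+1}(S),r_i^{\nu+1}(S)\bigr).
\]
We obtain $M_{\nu+1}=C\oplus D_1\oplus\dots\oplus D_8$ and a number $\eta'_{\nu+1}$. The cells of $\widehat M_\nu$ continue as their copies in $C$, and $D_i\oplus D_{4+i}$ is the cell born in register $i$, with $A=D_i$ and $B=D_{4+i}$.

The parameters are chosen along the way. Put $\eps_1=|\varpi|/4$. For $\nu\ge1$, let $\kappa_\nu\ge1$ bound the auxiliary norms of all pairs in $\widehat M_\nu$, and also $1/|\omega|$ for the link just added, if there is one. Put
\[
\eps_{\nu+1}=\min\{\eps_\nu,\ 1/(\nu\kappa_\nu^2)\}.
\]
All extensions have size at most $1/4$. Those made after $M_\nu$, $\nu\ge1$, have size at most $\min\{\eta'_\nu,\nu^{-\dim M_\nu}\}$, and those made after $\widehat M_\nu$ have size at most $\eps_{\nu+1}$. Each size is subject to finitely many conditions, all known when it is chosen.

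Let $E$ be the completion of $\bigcup M_\nu$ for $\|\cdot\|$, with its projections $P_\nu$ onto $M_\nu$. If $T_\nu$ is the operator of $M_\nu$, then $T_\nu P_\nu$ converges in norm to a compact operator $T$ with $\|T-T_0P_0\|\le1/4$. For every $k\ge1$, the norm $\|T^k-T_\nu^kP_\nu\|$ is at most the supremum of the sizes of the later extensions, and the same is true for $\widehat M_\nu$. Taking $k=\dim M_\nu$ shows that $T$ is quasinilpotent.

Suppose from now on that $x$ and $f$ violate the conclusion of Theorem \ref{core}, and scale them to have norms in $(|\varpi|,1]$. Their restrictions to $M_0$ have norms greater than $\eps_1$. Their restriction to $M_\nu$ satisfies the hypothesis of Lemma \ref{mix}(2). By a {\em position at stage $\nu$} we mean a position of this restriction.

Say that register $i$ is {\em regular at stage $\nu$} if the restriction to $M_\nu$ is $\eps_\nu$-regular on the sum of the cells of that register, the newborn one excluded. A position $S$ at stage $\nu$ is {\em good for $i$} if $r^\nu_i(S)\le0$ or register $i$ is regular at stage $\nu$. It is {\em good} if it is good for all $i$.

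Let $S$ be a position at stage $\nu+1$, where $\nu\ge0$. Fix $i$, and abbreviate
\[
s=s^{\nu+1}(S),\quad r=r_i^{\nu+1}(S),\quad u_\pm=s\pm|r|,\quad\delta=\delta_\nu,\quad\eps=\eps_{\nu+1}.
\]
Let $\hat x,\hat f$ be the components in register $i$ of the restriction to $\widehat M_\nu$. Let $x_C,f_C$ be the components of the restriction to $M_{\nu+1}$ in the copy of that register in $C$. Passing from $S$ to the points $S^\pm$ of Lemma \ref{mix}(3) changes $s$, and hence $r$, by at most $24\delta_{\nu+1}/w_{\nu+1}=\delta/2$. By monotonicity,
\begin{equation}\label{four}
\begin{aligned}
x_C&\in_\eps g_i(s+\delta,r),&\qquad\hat x-x_C&\in_\eps h_i(s+\delta,r),\\
\hat f-f_C&\perp_\eps g_i(s-\delta,r),&\hat f&\perp_\eps h_i(s-\delta,r).
\end{aligned}
\end{equation}
Whatever the sign of $r$, it follows that
\begin{equation}\label{outer}
\hat x\in_\eps H_i(u_++\delta),\qquad\hat f\perp_\eps H_i(u_--\delta).
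\end{equation}
Define $\Phi(S)=(a',b')\in\Sigma$ by letting $a_i'$ be the point of $[0,2]$ nearest to $u_+$, and $b_i'$ the point of $[-2,0]$ nearest to $u_-$.

\begin{lemma}\label{descent}
Let $\nu\ge1$, and let $S$ be a position at stage $\nu+1$ that is good for $i$. Then $a_i'$ and $b_i'$ satisfy the conditions for a position at stage $\nu$ that concern $D_i$ and $D_{4+i}$. Moreover, every position $(a,b)$ at stage $\nu$ with $a_i\le a_i'+\delta_\nu$ and $b_i\ge b_i'-\delta_\nu$ is good for $i$. In particular, $\Phi$ takes good positions to good positions.
\end{lemma}

\begin{proof}
There is an $n$ such that
\begin{equation}\label{inner}
\hat x\in_\eps V_n+H_i(u_-+\delta),\qquad\hat f\perp_\eps V_n\cap H_i(u_+-\delta).
\end{equation}
If $r\le0$, this follows from \eqref{four}, with the $n$ used to define $g_i$ and $h_i$. If $r>0$, regularity gives an $n$ with $x_C\in_\eps V_n$ and $f_C\perp_\eps V_n$, and we combine this with the second and third relations in \eqref{four}.

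The cell $D_i\oplus D_{4+i}$ born at stage $\nu$ is the same in $M_\nu$ and $\widehat M_\nu$, and in it $V_n=D_i$. Hence \eqref{outer} gives the conditions for the vector on $D_i$ and for the functional on $D_{4+i}$, and \eqref{inner} gives the other two. Replacing $u_\pm$ by $a_i',b_i'$ either weakens a condition or makes it vacuous.

Let $(a,b)$ be as in the statement, with $r_i^\nu(a,b)>0$. By \eqref{sign}, $u_+>9\delta$ and $u_-<-9\delta$. So $H_i(u_+-\delta)$ contains all the older cells of the register, and $H_i(u_-+\delta)$ lies in the newborn cell. Then \eqref{inner} says that the pair in $\widehat M_\nu$ is $\eps$-regular on the older cells. By Lemma \ref{enlarge}(3), register $i$ is regular at stage $\nu$.
\end{proof}

\begin{lemma}\label{wall}
Every good position $S$ at stage $\nu$ satisfies $|\sigma(S)|\le w_\nu$.
\end{lemma}

\begin{proof}
In the notation above, if $s\ge0$ then $a_i'\ge\min\{s,1\}+|r|$ and $b_i'\ge-|r|$. The case $s\le0$ is symmetric, so
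\begin{equation}\label{sum}
|\sigma(\Phi(S))|\ge4\min\{|s|,1\}.
\end{equation}
If a good position at stage $\nu$ had $|s^\nu(S)|>1$, then Lemma \ref{descent} and \eqref{sum} would give one at every earlier stage. At stage $1$ we have $r=0$, and $M_0$ has height $\delta_0=1/2$. By \eqref{outer}, $s<-1$ gives $\|P_0x\|\le\eps_1$, and $s>1$ gives $\|f|_{M_0}\|\le\eps_1$. Both are false.
\end{proof}

We now single out one position at each stage $\nu\ge1$. Let $a_i^\nu$ be the greatest height of a layer of $D_i$ on which the vector is large. Let $b_i^\nu$ be the least height of a layer of $D_{4+i}$ on which the functional is large. In either case take the value $0$ if there is no such layer. By Lemma \ref{mix}(2), $S^\nu=(a^\nu,b^\nu)$ is a position at stage $\nu$. If $(a',b')=\Phi(S^{\nu+1})$, then \eqref{outer} gives
\begin{equation}\label{compare}
a_i^\nu\le a_i'+\delta_\nu,\qquad b_i^\nu\ge b_i'-\delta_\nu.
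\end{equation}
The next lemma is the only place where we use that the system has no solution.

\begin{lemma}\label{often}
For each $i$ there are infinitely many $\nu$ with $r_i^\nu(S^\nu)\le0$.
\end{lemma}

\begin{proof}
Suppose that $r_i^\nu(S^\nu)>0$ for all $\nu\ge\mu$. For such $\nu$, apply \eqref{four} to $S^{\nu+1}$. Here $r>0$, and \eqref{sign} and \eqref{compare} give $u_+>9\delta$ and $u_-<-9\delta$. Therefore
\[
h_i(s+\delta,r)\subseteq H_i(0)\subseteq g_i(s-\delta,r),
\]
and $H_i(0)$ is the sum of all the copies $B_\alpha$ in the register. So, in passing from $\widehat M_\nu$ to $M_{\nu+1}$, the components of the vector in the spaces $A_\alpha$ and of the functional on the spaces $B_\alpha$ change by at most $\eps_{\nu+1}$ in the auxiliary norm. They do not change in passing from $M_{\nu+1}$ to $\widehat M_{\nu+1}$.

Let $\Gamma$ be the cell born in register $i$ at stage $\mu$, and let $J$ denote the Jordan block on either of its spaces $A$ and $B$. Every monomial is eventually added to $\Gamma$. Hence the above components converge to limits $x_\alpha\in A$ and $f_\alpha\in B^*$. These are within $\eps_{\nu+1}$ of the components $\hat x_\alpha,\hat f_\alpha$ in $\widehat M_\nu$, whenever $\alpha$ is present there. Since $a_i^\mu>0>b_i^\mu$, we have $x_1\ne0$ and $f_1\ne0$.

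As $\lambda$ and $\zeta$ are cyclic, there are greatest integers $j,j'\ge0$ for which the functions
\[
\xi(\alpha)=\lambda(J^jx_\alpha),\qquad\varphi(\beta)=f_\beta(J^{j'}\zeta)
\]
are not identically zero. Extend $\xi$ and $\varphi$ linearly to all polynomials.

Fix $\rho\in\mathcal R$ and consider a stage $\nu$ at which a link with relation $\rho$ is added to $\Gamma$. Let $L$ be its length, let $\omega$ be its scalar, and put $k=j+j'+L+1$. Let $\widehat T$ be the operator of $\widehat M_\nu$ and let $(\hat x^\nu,\hat f^\nu)$ be the restriction of our pair to that module. Then $|\hat f^\nu(\widehat T^k\hat x^\nu)|\le\eps_{\nu+1}$. When we expand $\widehat T^k$, the terms that do not involve the new link add up to zero, by Lemma \ref{enlarge}(1). The terms that run through the whole link contribute
\[
\omega\sum_{l+l'=j+j'}\ \sum_{\alpha,\beta}\rho_{\alpha\beta}\,\lambda(J^l\hat x_\alpha)\,\hat f_\beta(J^{l'}\zeta).
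\]
A term that ends in the link has a factor $\lambda(J^l\hat x_\alpha)$ with $l\ge k-L>j$. A term that starts in the link has a factor $\hat f_\beta(J^{l'}\zeta)$ with $l'\ge k-L>j'$. No term stays in the link, since $k>L$.

By the maximality of $j$ and $j'$, every factor with $l>j$ or $l'>j'$ is $O(\eps_{\nu+1})$. Here and below the constants do not depend on $\nu$. Only the terms with $l=j$ and $l'=j'$ have no such factor, so
\[
\Bigl|\sum_{\alpha,\beta}\rho_{\alpha\beta}\,\xi(\alpha)\varphi(\beta)\Bigr|=O\bigl(\kappa_\nu\eps_{\nu+1}/|\omega|\bigr)=O(1/\nu).
\]
There are infinitely many such stages, so the sum is zero. In view of \eqref{rel},
\[
\xi(\alpha\beta)\varphi(\gamma)=\xi(\alpha)\varphi(\beta\gamma),\qquad\xi(p_m)\varphi(\gamma)=0
\]
for all monomials $\alpha,\beta,\gamma$ and all $m$.

Choose $\gamma$ with $\varphi(\gamma)\ne0$ and put $\chi(\beta)=\varphi(\beta\gamma)/\varphi(\gamma)$. Then $\xi(\alpha\beta)=\xi(\alpha)\chi(\beta)$. Hence $\xi=\xi(1)\chi$ with $\xi(1)\ne0$, and $\chi$ is a unital algebra homomorphism into $K$ that kills every $p_m$.

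Finally, fix $m$. At each stage $\nu\ge m$ at which $\Gamma$ is enlarged, Lemma \ref{enlarge}(2) gives an integer $d\ge\nu$ with
\[
|\xi(1)|\,|\chi(c_m)|^d=|\xi(c_m^d)|=O\bigl((1+1/\nu)^d\bigr).
\]
Taking $d$-th roots and letting $\nu\to\infty$, we get $|\chi(c_m)|\le1$. So $(\chi(c_m))_m$ is a solution of the system in $\OO$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Fix $i$. By Lemma \ref{often}, $S^\nu$ is good for $i$ for arbitrarily large $\nu$. By Lemma \ref{descent} and \eqref{compare}, this property passes from $S^{\nu+1}$ to $S^\nu$. Thus all the positions $S^\nu$ are good.

Let $S'=\Phi(S^{\nu+1})$, which is a good position at stage $\nu$. Since positions are defined coordinate by coordinate, $S^\nu\wedge S'$ and $S^\nu\vee S'$ are positions. They are good, by Lemma \ref{descent} and \eqref{compare}. Lemma \ref{wall} yields
\[
\sum_{q=1}^8|S_q^\nu-S_q'|=\sigma(S^\nu\vee S')-\sigma(S^\nu\wedge S')\le2w_\nu.
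\]
Lemma \ref{wall} and \eqref{sum} also show that $s=s^{\nu+1}(S^{\nu+1})$ satisfies $|s|\le w_\nu$. Since $t_i(S')=\max\{|r_i^{\nu+1}(S^{\nu+1})|-|s|,0\}$, we obtain
\[
\bigl\|t(S^\nu)-|G_\nu(t(S^{\nu+1}))|\bigr\|\le3w_\nu\qquad(\nu\ge1).
\]
By Proposition \ref{maps}(3), there is an $i$ with $r_i^{\nu+1}(S^{\nu+1})>0$ for all large $\nu$. This contradicts Lemma \ref{often}, so no pair violates the conclusion of the theorem.
\end{proof}

\section{Compact operators without invariant subspaces}\label{final}
\noindent
The operator of Theorem \ref{core} may have invariant subspaces. We remove them by passing to a subquotient.

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{pos} shows that (3) implies (2), and (2) clearly implies (1). Suppose that (3) fails, and let $E$ and $T$ be as constructed in section \ref{constr}. Call a closed invariant subspace {\em visible} if it contains a vector $x$ with $\|P_0x\|>\|x\|/4$.

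If $W$ is visible, Theorem \ref{core} shows that every functional $f$ that annihilates $W$ satisfies $\|f|_{M_0}\|\le\|f\|/4$. By (B), applied to the distance from $W$, we get $\operatorname{dist}(y,W)\le\|y\|/4$ for $y\in M_0$. So $W$ contains vectors $y_1,y_2$ with $\|y_j-e_j\|<1$. They span a plane on which $P_0$ is isometric. Also, $\|y_2\|=1$ and $|e_1^*(Ty_2)|=1$, where $e_1^*$ is the first coordinate of $P_0$.

We claim that the intersection of a chain $\mathcal W$ of visible subspaces is visible. The closure $F$ of $\bigcup P_\nu^*E^*$ is of countable type and contains $T^*E^*$. On it we have the seminorm
\[
p(f)=\inf_{W\in\mathcal W}\|f|_W\|\le\|f\|,
\]
and $p(T^*e_1^*)=1$ by the previous paragraph. By (B) there is $\psi\in F^*$ with $\psi(T^*e_1^*)=1$ and $|\psi|\le2p$.

The functional $f\mapsto\psi(f\circ T_\nu P_\nu)$ on $E^*$ is evaluation at a vector of $M_\nu$. By (B), $E$ embeds isometrically in $E^{**}$, so these vectors converge to some $y\in E$ with $f(y)=\psi(T^*f)$ for all $f\in E^*$. We have $\|y\|\le2$ and $e_1^*(y)=1$, whence $\|P_0y\|>\|y\|/4$. If $f$ annihilates some $W\in\mathcal W$, then so does $T^*f$, and therefore $f(y)=0$. By (B) again, $y$ lies in every $W\in\mathcal W$. This proves the claim.

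Since $E$ is visible, Zorn's lemma gives a minimal visible subspace $W$. The closure of the union of a chain of closed invariant subspaces that are not visible is not visible. So there is a maximal closed invariant subspace $V\subseteq W$ that is not visible. No closed invariant subspace lies strictly between $V$ and $W$. Hence the operator induced by $T$ on $W/V$ has no nontrivial closed invariant subspace.

This operator is quasinilpotent. It is compact, because $V$ and $W$ are complemented by (A). The plane spanned by $y_1$ and $y_2$ meets $V$ only at zero, so $\dim W/V\ge2$. If the dimension were finite, the operator would be nilpotent and would have an invariant line. Thus $W/V$ is infinite dimensional, and by (A) it is isomorphic to $c_0$. So (1) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each case we give a countable system that is finitely solvable in $\OO$ but not solvable.

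If $K$ is not spherically complete, there are strictly decreasing closed balls $B_n\subseteq\OO$ with empty intersection. Pick $a_n\in B_n\setminus B_{n+1}$ and take the equations
\[
c=a_n+(a_{n+1}-a_n)y_n.
\]
The values of $c$ allowed by the $n$-th equation form a ball that lies between $B_{n+1}$ and $B_n$.

If the residue field is countably infinite, let $a_n$ represent its elements and take the equations $(c-a_n)y_n=1$.

If the residue field is finite and $K$ is not locally compact, then the valuation is dense. Choose scalars $\lambda_n$ with $0<|\lambda_n|<1$ and $|\lambda_n|\uparrow1$. Take the equations $cy_n=\lambda_n$, together with $(c-a)v_a=1$ for representatives $a$ of the nonzero residue classes. Each finite subsystem has a solution with $c=\lambda_N$ for large $N$. The whole system forces both $|c|=1$ and $|c|<1$.

The last assertion follows since a separable field has a countable residue field.
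\end{proof}

Our final example shows that the positive half of Theorem \ref{main} goes beyond Theorem \ref{known}, and that the answer to Problem \ref{prob} can change under a quadratic extension of the field.

\begin{example}
{\em Let $k$ be an uncountable algebraically closed field and let $K=k((t))$, which is not locally compact. Comparing coefficients turns a countable system over $\OO=k[[t]]$ into a countable system over $k$. If the former is finitely solvable, the latter generates a proper ideal in a polynomial algebra of countable dimension. The quotient by a maximal ideal containing it is a field of countable dimension over $k$, so it equals $k$. Hence $\OO$ is countably equationally compact. In particular, every nonzero compact operator on an infinite dimensional Banach space over $\mathbb C((t))$ has a nontrivial hyperinvariant subspace.

On the other hand, the equations $c=n+y_n^2$, $n\ge1$, are finitely solvable in $\mathbb R[[t]]$, and the constant terms show that they have no common solution. So there is a compact operator on $c_0$ over $\mathbb R((t))$ without nontrivial closed invariant subspaces.}
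\end{example}

\end{document}
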